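\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Sym}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Splitting skew Schubert functions]{A splitting of skew Schubert
functions\\ and the Pieri formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron and Sottile showed that, granted two theorems on intervals in the
$k$-Bruhat order, the Pieri formula for flag manifolds is equivalent to two
identities for skew Schubert functions. We give a short proof which needs
neither theorem on intervals and which establishes both sides of the
equivalence. The two identities come from a single splitting, a consequence
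of Monk's formula. The Pieri formula follows from them by counting crossings.
\end{abstract}

\maketitle

\section*{Introduction}

A basic problem in Schubert calculus is to expand the product of a Schubert
polynomial $\Sch_u$ and a Schur polynomial in $x_1,\dots,x_k$ in the Schubert
basis. Monk~\cite{Monk} solved it in degree one. For a single row or column
the answer is the Pieri formula, stated by Lascoux and
Sch\"utzenberger~\cite{LS} and proved geometrically by Sottile~\cite{So}.
Later proofs use an insertion algorithm~\cite{KK}, or iterate Monk's formula
and cancel terms~\cite{Po99,Sa}.

Bergeron and Sottile~\cite{BS98} used geometry to find two identities valid
for all Schur polynomials. The coefficient of $\Sch_w$ depends only on the
shape of $wu^{-1}$, and the generating function of these coefficients is
multiplicative over the irreducible factors of $wu^{-1}$. They also proved two
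companion isomorphisms of intervals in the $k$-Bruhat order, called Order~1
and Order~2 in~\cite{BS02}. The main theorem of~\cite{BS02} says that, given
these isomorphisms, the identities are equivalent to the Pieri formula. One
direction is an analysis of chains. The other attaches a symmetric function to
a labeled poset and transports it along the isomorphisms; this was recast with
Hopf algebras in~\cite{BS99,BMSW}. The same coefficients may also be studied
through positroid varieties and affine Stanley symmetric functions~\cite{KLS}.

Our goal is to prove the equivalence, and both of its sides, from divided
differences and Monk's formula. We use no geometry, labeled posets or Hopf
algebras, and neither Order~1 nor Order~2. There is no insertion algorithm and
there are no terms to cancel.

The key step is a rearrangement. Suppose that $wu^{-1}$ preserves an interval
of values. Without changing any coefficient, we may move these values to the
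two ends of $u$ and of $w$. One part of each permutation then fills an
interval of values, and the other part fills an interval of positions. Monk's
formula acts on two such parts independently, and this gives both identities.
In the other direction, one count of inversions replaces the analysis of
chains.

Several ingredients are known. The freedom to rearrange is Knutson's
descent-cycling~\cite{Kn}, and the same moves on $k$-Bruhat intervals occur
in~\cite{KLS}. Lemma~\ref{lem:cross} is an elementary relative of the
embeddings of products of flag manifolds used in~\cite{BS98,LRS};
see~\cite{Bu} for product decompositions of Richardson varieties. The
count~\eqref{eq:rank} is in essence Corteel's relation between crossings and
alignments~\cite{Co}, combined with Postnikov's dimension formula for
positroid cells~\cite{Po06}. The idea of deleting fixed points to bound the
degree is taken from~\cite[\S2]{BS02}. We prove what we need of all these.
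What we have not found elsewhere is the rearrangement that reduces the
identities to Monk's formula, and the resulting proof of the Pieri formula.

Section~1 fixes notation and states the results. Section~2 derives the Pieri
formula from the identities, and Section~3 proves the identities. For
completeness, Section~4 recovers the chain formula of~\cite{BS02} for the
coefficients of a Schubert polynomial.

\section{Preliminaries}

Let $\Sym_n$ be the group of permutations of $[n]=\{1,\dots,n\}$, with longest
element $\omega_0$. Put $\Sym_\infty=\bigcup_n\Sym_n$ and $s_i=(i,i{+}1)$, and
let $\ell(v)$ be the number of inversions of $v$. The covers in the Bruhat
order are the relations $v\lessdot v\,(i,j)$ where $i<j$, $v(i)<v(j)$, and
\begin{equation}\label{eq:cover}
 \text{there is no $p$ with $i<p<j$ and $v(i)<v(p)<v(j)$.}
\end{equation}
We use the following standard facts about Schubert polynomials~\cite{Ma}.
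\begin{itemize}
\item The $\Sch_v$, $v\in\Sym_\infty$, form a basis of
 $\mathbb{Z}[x_1,x_2,\dots]$, with $\Sch_1=1$ and $\Sch_v$ homogeneous of
 degree $\ell(v)$.
\item The operator $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$ sends $\Sch_v$ to
 $\Sch_{vs_i}$ if $v(i)>v(i+1)$, and to $0$ otherwise.
\item The polynomials $h_m(x_1,\dots,x_k)$ and, for $m\le k$,
 $e_m(x_1,\dots,x_k)$ are the Schubert polynomials of the cycles
 $r[m,k]=(k{+}m,\dots,k{+}1,k)$ and $(k{+}1{-}m,\dots,k,k{+}1)$.
\item (Monk's formula.) $x_i\Sch_v=\sum_j\sgn(j-i)\,\Sch_{v(i,j)}$, summed
 over all $j\neq i$ with $v\lessdot v\,(i,j)$.
\end{itemize}

Write $c_u^w(f)$ for the coefficient of $\Sch_w$ in $f\,\Sch_u$. By Monk's
formula,
\begin{equation}\label{eq:monk}
 c_u^w(x_{i_1}\cdots x_{i_m})\ =\ \sum\ \prod_{t=1}^m\sgn(j_t-i_t),
\end{equation}
summed over the chains $u=v_0\lessdot\cdots\lessdot v_m=w$ of the form
$v_t=v_{t-1}(i_t,j_t)$. In particular, $c_u^w(f)\ne0$ implies $u\le w$. If
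$w\in\Sym_n$, then all these chains lie in $\Sym_n$.

We picture a pair $u,w$ as a two-rowed array with $u$ above $w$. Its columns
are $\binom{a}{\zeta(a)}$, where $\zeta=wu^{-1}$. Given $k$, the first $k$
columns form the \emph{left side} and the others the \emph{right side}. In
these terms, the definition of the $k$-Bruhat order
in~\cite[Definition~1.1]{BS02} reads as follows.

\begin{defn}\label{def:k}
We write $u\le_k w$ when
\begin{enumerate}
\item[(K1)] $a\le\zeta(a)$ on the left side and $a\ge\zeta(a)$ on the right
 side, and
\item[(K2)] whenever $\binom{a}{\zeta(a)}$ precedes $\binom{b}{\zeta(b)}$ on
 the same side and $a<b$, we have $\zeta(a)<\zeta(b)$.
\end{enumerate}
The phrase ``$u\le_k w$ in $\Sym_n$'' includes $u,w\in\Sym_n$ and
$0\le k\le n$.
\end{defn}

Every $\zeta$ comes from such a pair: put the columns with $a<\zeta(a)$ on the
left, the others on the right, and sort each side by its bottom row. The next
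lemma is descent-cycling.

\begin{lem}\label{lem:sort}
Let $f$ be a symmetric polynomial in $x_1,\dots,x_k$.
\begin{enumerate}
\item[(i)] If the arrays of $u\le_k w$ and $u'\le_k w'$ differ only in the
 order of the columns within each side, then $c_u^w(f)=c_{u'}^{w'}(f)$.
\item[(ii)] If $c_u^w(f)\ne0$, then $u\le_k w$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $w$ has a descent at $i\ne k$. As $\partial_i$ commutes with
multiplication by $f$, the number $c_u^w(f)$ is the coefficient of
$\Sch_{ws_i}$ in $f\,\partial_i\Sch_u$. Now $u$ also has a descent at $i$, by
(K2) in case (i), and because $\partial_i\Sch_u\neq0$ in case (ii). Hence
$c_u^w(f)=c_{us_i}^{ws_i}(f)$. Moreover $u\le_k w$ if and only if
$us_i\le_k ws_i$, since the two exchanged columns satisfy (K2) in either
order.

We may therefore assume that the bottom row increases on each side. In (i) the
two arrays then coincide. In (ii), condition (K2) is then automatic, and (K1)
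follows from $u\le w$, because $\max_{j\le i}v(j)$ weakly increases and
$\min_{j\ge i}v(j)$ weakly decreases as $v$ goes up in the Bruhat order.
\end{proof}

Let $S_\lambda$ denote a Schur function, and put $H(x)=\prod_j(1-xy_j)^{-1}$.
We collect the structure constants in the symmetric function
\begin{equation}\label{eq:S}
 S(u,w;k)\ :=\ \sum_\lambda c_u^w\bigl(S_\lambda(x_1,\dots,x_k)\bigr)
 S_\lambda(y)\ =\ c_u^w\bigl(H(x_1)\cdots H(x_k)\bigr).
\end{equation}
The second equality is Cauchy's identity, with the $y_j$ treated as scalars.
This function is homogeneous of degree $\ell(w)-\ell(u)$, and $S(u,u;k)=1$.

For a permutation $v$ and a finite set $I$, the \emph{pattern}
$v_I\in\Sym_{|I|}$ has its entries in the same relative order as
$(v(i))_{i\in I}$. The \emph{shape} of $\zeta$ is its pattern on the set of
points that it moves. Permutations with the same shape are
\emph{shape-equivalent}.

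A set partition is \emph{non-crossing} if there are no $a<b<c<d$ with $a,c$ in
one block and $b,d$ in another. For $\zeta\in\Sym_n$, take the finest
non-crossing partition of $[n]$ whose blocks are each preserved by $\zeta$. As
in~\cite[\S1]{BS02}, the restrictions of $\zeta$ to the non-singleton blocks
are its \emph{irreducible factors}, and $\zeta$ is their \emph{disjoint
product}. For $p_0<\dots<p_m$, the cycle $(p_m,\dots,p_0)$ is called
\emph{increasing} and its inverse \emph{decreasing}; see
Remark~\ref{rem:names}. The three statements to be compared are these.

\medskip
\noindent{\bf Identity 1.}
\emph{For $u\le_k w$, the function $S(u,w;k)$ depends only on the shape of
$\zeta=wu^{-1}$.}

\medskip
It is then written $S_\zeta$ and called a \emph{skew Schubert function}.

\medskip
\noindent{\bf Identity 2.}
\emph{If $\zeta_1,\dots,\zeta_t$ are the irreducible factors of $\zeta$, then
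$S_\zeta=S_{\zeta_1}\cdots S_{\zeta_t}$.}

\medskip
\noindent{\bf Pieri formula.}
\emph{We have $h_m(x_1,\dots,x_k)\,\Sch_u=\sum\Sch_w$, summed over those $w$
for which $u\le_k w$, $\ell(w)=\ell(u)+m$, and $wu^{-1}$ is a disjoint product
of increasing cycles. The same holds for $e_m(x_1,\dots,x_k)$ with decreasing
cycles.}
\medskip

Our main result contains~\cite[Theorem~1.6]{BS02}, without the hypotheses
Order~1 and Order~2.

\begin{thm}\label{thm:main}
Identities~1 and~2 imply the Pieri formula. Conversely, they follow from
Monk's formula, which is its case $m=1$. Thus the Pieri formula is equivalent
to Identities~1 and~2, and all three hold.
\end{thm}

The first assertion is proved in \S2 and the second in \S3.

\section{The Pieri formula from the identities}

We need one combinatorial fact.

\begin{lem}\label{lem:cycle}
Let $u\le_k w$ in $\Sym_n$ with $n\ge2$, and put $m=\ell(w)-\ell(u)$. Suppose
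that $\zeta=wu^{-1}$ preserves no proper non-empty interval of $[n]$. If
$m\le n-k$, then $\zeta=(n,\dots,2,1)$. If $m\le k$, then
$\zeta=(1,2,\dots,n)$.
\end{lem}

\begin{proof}
Conjugation by $\omega_0$ preserves length, turns $\le_k$ into $\le_{n-k}$,
and exchanges the two assertions. We prove the first.

There are no fixed points, so the left columns are those with $a<\zeta(a)$.
Call $a<b$ a \emph{nesting} if their columns are on the same side and
$\zeta(a)>\zeta(b)$. By (K2), passing from $u$ to $w$ creates no inversion
within a side, and it destroys one for each nesting. A permutation $v$ has
$\sum_{i\le k}(v(i)-i)$ inversions between the two sides. Hence
\[
 m+\#\{\text{nestings}\}\ =\ \sum_{a<\zeta(a)}\bigl(\zeta(a)-a\bigr)
 \ =\ \sum_{c=1}^n d(c),
\]
where
\[
 d(c)\ :=\ \#\{a\mid a<c\le\zeta(a)\}\ =\ \#\{b\mid \zeta(b)<c\le b\}.
\]
These two sets have the same size because $\zeta$ moves as many points out of
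$[c-1]$ as into it. When $c<\zeta(c)$ we use the first set; its elements with
$\zeta(a)>\zeta(c)$ account for the nestings on the left. When $c>\zeta(c)$ we
use the second; it contains $c$, and its elements with $\zeta(b)<\zeta(c)$
account for the nestings on the right. Removing the nestings leaves
\begin{equation}\label{eq:rank}
\begin{split}
 m\ =\ n-k\ &+\ \#\{(a,c)\mid a<c\le\zeta(a)<\zeta(c)\}\\
            &+\ \#\{(b,c)\mid \zeta(c)<\zeta(b)<c<b\}.
\end{split}
\end{equation}
These pairs are the \emph{crossings} of $\zeta$. If $m\le n-k$, there are
none.

Taking $a=1$ shows that $\zeta$ preserves $\{1,\dots,\zeta(1)\}$, so
$\zeta(1)=n$. Next let $b>1$, and assume by downward induction that
$\zeta(i)=i-1$ for $b<i\le n$. The values $b,\dots,n$ are used up, so
$\zeta(c)<b$ for $1<c\le b$. If $\zeta(b)<c<b$, then also $\zeta(c)>\zeta(b)$,
since $(b,c)$ is not a crossing. Thus $\zeta$ preserves the interval
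$\{c\mid\zeta(b)<c<b\}$. This interval must be empty, and so $\zeta(b)=b-1$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sort}(ii), only terms with $u\le_k w$ occur. Let $\rho$ be
the evaluation of symmetric functions at $y=(1,0,0,\dots)$. This ring
homomorphism sends $S_\lambda$ to $1$ if $\lambda$ has at most one row, and to
$0$ otherwise. So for $u\le_k w$ and $m=\ell(w)-\ell(u)$,
\[
 c_u^w\bigl(h_m(x_1,\dots,x_k)\bigr)\ =\ \rho(S_{wu^{-1}}).
\]
By Identity~2, it suffices to show for irreducible $\zeta$ that
$\rho(S_\zeta)$ is $1$ if $\zeta$ is an increasing cycle, and $0$ otherwise.
By Identity~1, we may assume that $\zeta\in\Sym_n$ moves every point of $[n]$.
Then $\zeta$ preserves no proper non-empty interval, since an interval and its
complement form a non-crossing partition.

If $\zeta=(n,\dots,2,1)$, take $u=1$ and $k=1$. As
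$\Sch_\zeta=h_{n-1}(x_1)$, we get $\rho(S_\zeta)=1$. Conversely, suppose
$\rho(S_\zeta)\ne0$, and choose $u\le_k w$ in $\Sym_n$ with $wu^{-1}=\zeta$.
Then $\Sch_w$ occurs in $\Sch_u\Sch_{r[m,k]}$, so $r[m,k]\le w$ and therefore
$k+m\le n$. By Lemma~\ref{lem:cycle}, $\zeta=(n,\dots,2,1)$.

For $e_m$, compose $\rho$ with the automorphism
$S_\lambda\mapsto S_{\lambda'}$ and make the same reductions. The cycle
$(1,2,\dots,n)$ gives $1$, on taking $u=1$ and $k=n-1$. A non-zero value
requires $e_m(x_1,\dots,x_k)\ne0$, that is $m\le k$, and then
$\zeta=(1,2,\dots,n)$ by Lemma~\ref{lem:cycle}.
\end{proof}

\begin{rem}\label{rem:names}
This remark only reconciles terminology. In~\cite{BS02} a cycle $\zeta$ is
named increasing (decreasing) when the $k$-Bruhat interval from $u$ to
$\zeta u$ is a single chain of covers $u_i=(a_i,b_i)u_{i-1}$, $a_i<b_i$, with
increasing (decreasing) labels $b_i$. In such a chain, step $i$ moves $b_i$ to
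the left side and $a_i$ to the right. Consecutive transpositions are not
disjoint: a Bruhat interval of length two has two middle elements, so disjoint
ones could be applied in either order. Hence $a_{i+1}=b_i$ or $b_{i+1}=a_i$.
Increasing labels force the first case throughout and decreasing labels the
second, which gives the cycles of \S1. Conversely, the notion in~\cite{BS02}
depends only on the shape, so our cycles may be tested with $u=1$ as in the
proof above. The intervals are then chains labeled $2,\dots,n$ and
$n,\dots,2$.
\end{rem}

\section{The identities from Monk's formula}

Both identities are consequences of the following splitting.

\begin{thm}\label{thm:split}
Let $u\le_k w$ in $\Sym_n$. Suppose that $\zeta=wu^{-1}$ preserves a proper
non-empty interval $A$ of $[n]$, with complement $B$. Then
\[
 S(u,w;k)\ =\ S(u_1,w_1;k_1)\,S(u_2,w_2;k_2)
\]
for some $u_1\le_{k_1}w_1$ in $\Sym_{|A|}$ and $u_2\le_{k_2}w_2$ in
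$\Sym_{|B|}$ with $w_1u_1^{-1}=\zeta_A$ and $w_2u_2^{-1}=\zeta_B$.
\end{thm}

We first treat the case where the values outside $A$ occupy consecutive
positions. Write $x_I$ for the variables $x_i$, $i\in I$, listed in order.

\begin{lem}\label{lem:cross}
Let $A$ and $J$ be intervals of $[n]$, let $I=[n]\setminus J$, and put
$X=\{v\in\Sym_n\mid v(I)=A\}$. For $u,w\in X$ and any polynomials $f$ and $g$,
\[
 c_u^w\bigl(f(x_I)\,g(x_J)\bigr)\ =\ c_{u_I}^{w_I}(f)\;c_{u_J}^{w_J}(g).
\]
\end{lem}

\begin{proof}
First, \emph{every Bruhat chain from $u$ to $w$ stays in $X$}. Plot $v$ as the
points $(i,v(i))$ of the square $[n]\times[n]$. Deleting the strips
$J\times[n]$ and $[n]\times A$ leaves four (possibly empty) corner rectangles,
and $v\in X$ exactly when they contain no point of $v$. A cover replaces the
southwest and northeast vertices of some rectangle by the other two. So along
a chain, the number of points in the northwest or southeast corner weakly
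increases, and the number in either other corner weakly decreases. These four
numbers vanish at $u$ and at $w$, hence throughout.

Next, $v\mapsto(v_I,v_J)$ is a bijection from $X$ to
$\Sym_{|I|}\times\Sym_{|J|}$, and \emph{the covers within $X$ are the covers
in one of the two patterns}. Indeed, for $v\in X$ we have $v\,(i,j)\in X$
exactly when $i,j\in J$ or $i,j\in I$. In the first case, any $p$
violating~\eqref{eq:cover} lies in $J$, because $J$ is an interval. In the
second case it lies in $I$, because $A$ is an interval.

Now take $f$ and $g$ to be monomials and apply~\eqref{eq:monk}, listing the
variables of $f$ first. A chain counted on the left is a chain from $u_I$ to
$w_I$ counted by $c_{u_I}^{w_I}(f)$, followed by a chain from $u_J$ to $w_J$
counted by $c_{u_J}^{w_J}(g)$. The signs agree, since patterns keep the order
of positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
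Each column of the array has both entries in $A$ or both in $B$. Rearrange the
columns within each side into four groups,
\[
 (\text{$A$-columns})\ (\text{$B$-columns})\ \Big|\
 (\text{$B$-columns})\ (\text{$A$-columns}),
\]
keeping their order within each group. The new array satisfies (K1), and (K2)
needs checking only for $a\in A$ and $b\in B$. On the left, $a$ comes first.
If $a<b$, then $b$ exceeds all of $A$, so $\zeta(a)<b\le\zeta(b)$. On the
right, $b$ comes first. If $b<a$, then $b$ is below all of $A$, so
$\zeta(b)\le b<\zeta(a)$. By Lemma~\ref{lem:sort}(i), we may therefore assume
that the array of $u,w$ has this form.

The positions of the $B$-columns now form an interval $J$. Let $I$ be its
complement, $k_1=|I\cap[k]|$, and $k_2=|J\cap[k]|$. The patterns inherit (K1)
and (K2), so $u_I\le_{k_1}w_I$ and $u_J\le_{k_2}w_J$, with quotients $\zeta_A$
and $\zeta_B$. Applying Lemma~\ref{lem:cross} to $H(x_1)\cdots H(x_k)$
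in~\eqref{eq:S} gives $S(u,w;k)=S(u_I,w_I;k_1)\,S(u_J,w_J;k_2)$.
\end{proof}

\begin{ex}
For $\zeta=(5,4,1)(3,2)$ and $A=\{2,3\}$, we rearrange and then split:
\[
 \begin{array}{cc|ccc}\mathbf2&1&4&\mathbf3&5\\
                      \mathbf3&5&1&\mathbf2&4\end{array}
 \ \longrightarrow\
 \begin{array}{cc|ccc}\mathbf2&1&4&5&\mathbf3\\
                      \mathbf3&5&1&4&\mathbf2\end{array}
 \ \longrightarrow\
 \begin{array}{c|c}\mathbf1&\mathbf2\\ \mathbf2&\mathbf1\end{array}
 \ \times\
 \begin{array}{c|cc}1&2&3\\ 3&1&2\end{array}
\]
Thus $S(21435,35124;2)=h_1h_2$.
\end{ex}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
Let $u\le_k w$ in $\Sym_n$. We may assume that $\zeta=wu^{-1}\ne1$. If $A$
consists of one fixed point of $\zeta$, the first factor in
Theorem~\ref{thm:split} is $1$. So we may delete the fixed points one at a
time without changing $S(u,w;k)$, until $\zeta$ is replaced by its shape. Then
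(K1) determines from $\zeta$ which columns are on the left, and by
Lemma~\ref{lem:sort}(i) the order within the sides does not matter. This is
Identity~1.

Theorem~\ref{thm:split} now reads $S_\zeta=S_{\zeta_A}S_{\zeta_B}$. In a
non-crossing partition of $[n]$, a block of least diameter is an interval, and
the remaining blocks are again non-crossing. Splitting off the blocks one at a
time gives Identity~2.
\end{proof}

\section{The coefficients of a Schubert polynomial}

The other main result of~\cite{BS02}, its Theorem~1.7, follows from the Pieri
formula and a classical duality; compare~\cite[Chapter~V]{Ma} and~\cite{KM}.
We claim no novelty for this deduction. Put $\delta=(n-1,\dots,1)$, and write
$u\xrightarrow{r[m,k]}w$ when $w$ indexes a term of the Pieri formula for
$h_m(x_1,\dots,x_k)\,\Sch_u$.

\begin{thm}
Let $w\in\Sym_n$ and $0\le\alpha_k\le n-k$ for $1\le k<n$. The coefficient of
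$x^{\delta-\alpha}$ in $\Sch_w$ equals the number $N_\alpha$ of chains
\[
 w\xrightarrow{r[\alpha_1,1]}w_1\xrightarrow{r[\alpha_2,2]}\cdots
 \xrightarrow{r[\alpha_{n-1},n-1]}\omega_0 .
\]
\end{thm}

\begin{proof}
We use two more facts from~\cite{Ma}. The degree of $\Sch_w$ in $x_j$ is at
most $n-j$, and the coefficient of $\Sch_{\omega_0}$ in a polynomial
$G(x_1,\dots,x_n)$ is the value at $x=0$ of
\[
 \partial_{\omega_0}G\ =\ \prod_{k<j\le n}(x_k-x_j)^{-1}
 \sum_{\sigma\in\Sym_n}\sgn(\sigma)\,\sigma(G).
\]
This value vanishes on the ideal generated by the symmetric polynomials
without constant term. Modulo that ideal,
$h_a(x_1,\dots,x_k)\equiv(-1)^ae_a(x_{k+1},\dots,x_n)$. By the Pieri formula,
$N_\alpha$ is the coefficient of $\Sch_{\omega_0}$ in
$\Sch_w\prod_kh_{\alpha_k}(x_1,\dots,x_k)$. Hence
\[
 \sum_\alpha N_\alpha\,y^{\delta-\alpha}\ =\ \partial_{\omega_0}G\big|_{x=0},
 \qquad\text{where}\quad G=\Sch_w(x)\prod_{k<j\le n}(y_k-x_j).
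\]
As $G$ has degree at most $n-1$ in each $x_j$, the polynomial
$\partial_{\omega_0}G$ does not involve $x$. We may thus evaluate it at $x=y$
instead. There the term of $\sigma$ vanishes unless $\sigma(j)\ge j$ for all
$j$. Only $\sigma=1$ remains, and it contributes $\Sch_w(y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMSW} N.~Bergeron, S.~Mykytiuk, F.~Sottile, and S.~van Willigenburg,
\emph{Noncommutative Pieri operators on posets}, J. Combin. Theory Ser. A
\textbf{91} (2000), 84--110.

\bibitem{BS98} N.~Bergeron and F.~Sottile, \emph{Schubert polynomials, the
Bruhat order, and the geometry of flag manifolds}, Duke Math. J. \textbf{95}
(1998), 373--423.

\bibitem{BS99} N.~Bergeron and F.~Sottile, \emph{Hopf algebras and
edge-labeled posets}, J. Algebra \textbf{216} (1999), 641--651.

\bibitem{BS02} N.~Bergeron and F.~Sottile, \emph{Skew Schubert functions and
the Pieri formula for flag manifolds}, Trans. Amer. Math. Soc. \textbf{354}
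(2002), 651--673. Numbering as in arXiv:alg-geom/9709034.

\bibitem{Bu} A.~S. Buch, \emph{Cominuscule Richardson varieties},
arXiv:2610.18680.

\bibitem{Co} S.~Corteel, \emph{Crossings and alignments of permutations},
Adv. in Appl. Math. \textbf{38} (2007), 149--163.

\bibitem{KM} A.~N. Kirillov and T.~Maeno, \emph{Quantum double Schubert
polynomials, quantum Schubert polynomials and Vafa--Intriligator formula},
Discrete Math. \textbf{217} (2000), 191--223.

\bibitem{Kn} A.~Knutson, \emph{Descent-cycling in Schubert calculus},
Experiment. Math. \textbf{10} (2001), 345--353.

\bibitem{KLS} A.~Knutson, T.~Lam, and D.~E. Speyer, \emph{Positroid varieties:
juggling and geometry}, Compos. Math. \textbf{149} (2013), 1710--1752.

\bibitem{KK} M.~Kogan and A.~Kumar, \emph{A proof of Pieri's formula using the
generalized Schensted insertion algorithm for rc-graphs}, Proc. Amer. Math.
Soc. \textbf{130} (2002), 2525--2534.

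\bibitem{LS} A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Polyn\^omes de
Schubert}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982),
447--450.

\bibitem{LRS} C.~Lenart, S.~Robinson, and F.~Sottile, \emph{Grothendieck
polynomials via permutation patterns and chains in the Bruhat order}, Amer. J.
Math. \textbf{128} (2006), 805--848.

\bibitem{Ma} I.~G. Macdonald, \emph{Notes on Schubert polynomials}, LaCIM,
Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{Monk} D.~Monk, \emph{The geometry of flag manifolds}, Proc. London
Math. Soc. (3) \textbf{9} (1959), 253--286.

\bibitem{Po99} A.~Postnikov, \emph{On a quantum version of Pieri's formula},
Advances in Geometry, Progr. Math. \textbf{172}, Birkh\"auser, 1999, 371--383.

\bibitem{Po06} A.~Postnikov, \emph{Total positivity, Grassmannians, and
networks}, arXiv:math/0609764.

\bibitem{Sa} M.~J. Samuel, \emph{Triple quantum Schubert calculus},
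arXiv:2610.31533.

\bibitem{So} F.~Sottile, \emph{Pieri's formula for flag manifolds and Schubert
polynomials}, Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 89--110.

\end{thebibliography}

\end{document}
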